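# The $n$-Laplacian law for weighted harmonic Bergman kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engliš conjectured that harmonic Bergman kernels for high powers $\rho^\alpha$ of a "nice" defining function have an expansion of Tian–Yau–Zelditch type on general domains in $\mathbf R^n$. He left open both the meaning of "nice" and the form of the leading term. We prove the expansion under a positivity condition on the weight, with no symmetry or convexity assumption. The leading term is a multiple of the $n$-Laplacian of $\log(1/\rho)$. This leading-order law holds in $L^1_{\rm loc}$ if and only if the condition holds in its non-strict form. We also find the scaling limit at critical points, expand the harmonic Berezin transform, and treat scalar elliptic operators of any order.

## 1. Introduction

Let $\Omega\subset\mathbf R^n$, $n\ge2$, be a bounded domain with smooth boundary. Let $\rho\in C^\infty(\overline\Omega)$ be a defining function: $\rho>0$ in $\Omega$, and $\rho=0$, $\nabla\rho\ne0$ on $\partial\Omega$. Let $R_\alpha(x,y)$ be the reproducing kernel of the harmonic functions in $L^2(\Omega,\rho^\alpha)$. Put
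$$\varphi=\log\frac1\rho,\qquad B_\alpha(x)=\rho(x)^\alpha R_\alpha(x,x),\qquad \Omega'=\{x\in\Omega:\nabla\varphi(x)\ne0\}.$$
For holomorphic functions, the analogue of $B_\alpha$ has the Tian–Yau–Zelditch expansion [Ca, Z], whose leading term is the complex Monge–Ampère density of $\varphi$.

### Previous results

Engliš [E2] found the asymptotics of $B_\alpha$ as $\alpha\to\infty$ for radial weights on the ball and vertical weights on the half-space. The harmonic Berezin transform was expanded for the standard weights on $\mathbf R^n$, the half-space and the ball by Engliš [E1], Jahn [J] and Blaschke [Bl]. Bradík [Br] expanded the kernel for vertical weights, as well as the Berezin transform of vertical functions.

All these results use symmetry. Without it, the best result I know is that $B_\alpha^{1/\alpha}\to1$ when $\varphi$ is convex [E2, Theorem 1].

In [E2, §5.4], Engliš asked whether $B_\alpha/\alpha\to\Delta\varphi/2\pi$ on $\Omega'$ whenever $n=2$ and $\Delta\varphi>0$, and what happens at critical points. In [E2, §5.5] he conjectured that
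$$B_\alpha\sim\sum_{j\ge0}\alpha^{n-1-j}\mathcal D_j\rho\quad\text{on }\Omega'$$
for "nice" $\rho$, with unknown nonlinear differential operators $\mathcal D_j$. He also asked about other elliptic equations.

### New results

For $x\in\Omega'$ let $\nu=\nabla\varphi/|\nabla\varphi|$, and let $S_x$ be the unit sphere of $\nu^\perp$. With $\varphi''$ the Hessian, set
$$\kappa(x,\tau)=\varphi''(\nu,\nu)+\varphi''(\tau,\tau),\qquad \tau\in S_x .$$

**Definition.** The weight $\rho$ is *semipositive* if $\kappa(x,\tau)\ge0$ for all $x\in\Omega'$ and $\tau\in S_x$. It is *positive* if, at every $x\in\Omega$, the form $\varphi''(x)$ has positive trace on every $2$-plane containing $\nabla\varphi(x)$. At a critical point this means every $2$-plane.

For $n=2$, positivity says $\Delta\varphi>0$. Let $\omega_{n-1}$ be the volume of the unit ball of $\mathbf R^{n-1}$, and write
$$\Delta_n\varphi=\operatorname{div}\big(|\nabla\varphi|^{n-2}\nabla\varphi\big),\qquad c_n=\frac{\omega_{n-1}}{(4\pi)^{n-1}} .$$

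**Theorem 1.** *Let $\rho$ be positive.*

*(a) In $C^\infty(\Omega')$,*
$$B_\alpha\sim\sum_{j\ge0}\alpha^{n-1-j}b_j,\qquad b_0=c_n\,\Delta_n\varphi .$$
*Each $b_j(x)$ is a universal function of the derivatives of $\varphi$ at $x$ of order at most $2j+2$.*

*(b) For bounded $f\in C^\infty(\Omega)$, the Berezin transform has a complete expansion in $C^\infty(\Omega')$, in powers of $1/\alpha$, whose coefficients are differential operators applied to $f$. It begins*
$$\int_\Omega f(y)\frac{R_\alpha(x,y)^2}{R_\alpha(x,x)}\rho(y)^\alpha dy\sim f+\frac1\alpha\,\frac{\operatorname{div}\big(|\nabla\varphi|^{n-2}(\nabla f+(n-2)(\partial_\nu f)\nu)\big)}{\Delta_n\varphi}+\cdots$$

*(c) Let $x_0$ be a critical point, possibly degenerate, and $H=\varphi''(x_0)$. Let $R^H$ be the reproducing kernel of the harmonic functions in $L^2(\mathbf R^n,e^{-H(z,z)/2})$. Then, locally uniformly in $z$,*
$$\alpha^{-n/2}B_\alpha(x_0+z/\sqrt\alpha)\to e^{-H(z,z)/2}R^H(z,z)>0 .$$

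Since $c_2=1/2\pi$, the planar question has a positive answer. The formula for $b_0$ reproduces both (9) and (10) of [E2]. Part (c) describes the "Stokes phenomenon" observed there.

The next theorem identifies exactly the weights for which the leading-order law holds.

**Theorem 2.** *For an arbitrary defining function $\rho$, the following are equivalent.*

1. *$\rho$ is semipositive.*
2. *$\alpha^{1-n}B_\alpha\to c_n\Delta_n\varphi$ in $L^1_{\rm loc}(\Omega)$.*
3. *$\liminf_{\alpha\to\infty}\alpha^{1-n}\int fB_\alpha\ge c_n\int f\Delta_n\varphi$ for all $0\le f\in C_c(\Omega)$.*

We have $\Delta_n\varphi=0$ almost everywhere on the critical set. So, by Fatou's lemma, pointwise validity of the law on $\Omega'$ also forces semipositivity.

Now let $\mathcal L$ be a scalar elliptic operator of order $m\ge1$, with smooth complex coefficients, on any open set $\Omega\subset\mathbf R^n$. Let $\ell$ be its principal symbol, with $D=-i\partial$, and let $\varphi\in C^\infty(\Omega;\mathbf R)$. Put
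$$P=e^{-t\varphi}\mathcal Le^{t\varphi},\qquad p(x,\xi)=\ell(x,\xi-i\nabla\varphi(x)),\qquad \Sigma_x=\{\xi\in\mathbf R^n:p(x,\xi)=0\},$$
$$\mu=\operatorname{Im}(p_\xi\cdot\overline{p_x}),\qquad J=|\operatorname{Re}p_\xi\wedge\operatorname{Im}p_\xi| .$$
Let $\Pi$ be the orthogonal projection of $L^2(\Omega)$ onto $\ker P$. Its kernel $\Pi(x,y)$ is $e^{-t\varphi(x)-t\varphi(y)}$ times the reproducing kernel of $\ker\mathcal L\cap L^2(\Omega,e^{-2t\varphi})$.

**Theorem 3.** *Let $V\subset\Omega$ be open, with $J>0$ and $\mu>0$ on $\Sigma_x$ for all $x\in V$. Assume that, for some $M$ and all large $t$,*
$$\|v-\Pi v\|\le t^M\|Pv\|,\qquad v\in C_c^\infty(V).\tag{G}$$
*Then for bounded $f\in C^\infty(\Omega)$,*
$$\int f(y)|\Pi(x,y)|^2dy\sim\sum_{j\ge0}t^{n-1-j}\mathcal A_jf(x)\quad\text{in }C^\infty(V).$$
*Here $\mathcal A_j$ is a differential operator of order at most $2j$, determined by finite jets of $\varphi$ and of the coefficients of $\mathcal L$. Moreover $\mathcal A_0f=\beta f$ and $\mathcal A_1f-f\mathcal A_11=\operatorname{div}(\mathsf M\nabla f)$, where*
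$$\beta(x)=(2\pi)^{1-n}\int_{\Sigma_x}\frac\mu J\,dS,\qquad \mathsf M(v,v)=\frac{(2\pi)^{1-n}}2\int_{\Sigma_x}\frac{|p_\xi\cdot v|^2}J\,dS .$$

Taking $f=1$ gives the expansion of $\Pi(x,x)$. Condition (G) follows from a Carleman estimate, and §4.1 gives a general case where it holds.

### Examples

1. Every smooth bounded planar domain has a positive weight: solve $\Delta\rho=-1$ with zero boundary values.

2. So does every domain whose closure is diffeomorphic to a closed ball. Let $r$ be the pullback of $1-|x|^2$, and put $\rho=1-e^{-kr}$. Then $\varphi''$ dominates a positive multiple of $k\nabla r\otimes\nabla r-r''$, so $\rho$ is positive for large $k$.

3. For $n\ge3$ the law can fail although $\Delta_n\varphi>0$ on $\Omega'$. Start from $-\log(1-|x|^2)$, and let $\kappa_0$ be its value of $\kappa$ at $x_0=e_n/2$. Add $c\delta^2\chi(x)\cos(x_1/\delta)$, where $\kappa_0<c<(n-1)\kappa_0$, and $0\le\chi\le1=\chi(x_0)$ is supported close to $x_0$. For small $\delta$ we get $\kappa(x_0,e_1)<0$. The mean of $\kappa$ over each $S_x$ stays positive, and so does $\Delta_n\varphi$, by (2.3) below.

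### Sources of the method

Microlocal projections onto kernels of operators with symplectic characteristics go back to Duistermaat–Sjöstrand [DS]. Our construction is by rescaling, in the spirit of Dai–Liu–Ma [DLM], but at points of phase space. Low-energy projections and local spectral gaps are used in the holomorphic setting in [Be1, HM].

The necessity proof uses the product of the small singular values of $P$. For $\bar\partial$, this quantity is related to analytic torsion and tunnelling [BB, Be2, HSV]. Those works use potential-theoretic envelopes; we instead compare nearby powers of the weight.

## 2. Wave packets

We work in the setting of Theorem 3, without its hypotheses. The harmonic case is $\mathcal L=-\Delta$ and $t=\alpha/2$, where $\Pi(x,x)=B_\alpha(x)$. Throughout, $\varepsilon=t^{-1/2}$, norms without a subscript are $L^2$ norms, and $\mathcal S=\mathcal S(\mathbf R^n)$.

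### 2.1. Preliminaries

Let $Q$ be the closure of $e^{t\varphi}\mathcal L^*e^{-t\varphi}$ on $C_c^\infty(\Omega)$. Give $P$ its maximal domain, so that $P=Q^*$. Set
$$E=\mathbf 1_{[0,1]}(QP),\qquad F=\mathbf 1_{[0,1]}(PQ).$$
Then $\Pi\le E$ and $\Pi Q=0$. The polar decomposition gives $EQv=QFv$ and $FPv=PEv$ for $v\in C_c^\infty(\Omega)$. Hence
$$\|EQv\|\le\|Fv\|,\quad\|FPv\|\le\|Ev\|,\quad\|v-Ev\|\le\|Pv\|,\quad\|v-Fv\|\le\|Qv\|.\tag{2.1}$$
Elliptic estimates on balls of radius $1/t$ give, for compact $K\subset\Omega$,
$$\|u\|_{C^k(K)}\le Ct^{k+n/2}\|u\|,\qquad u\in\ker P.\tag{2.2}$$

Write $\eta=\nabla\varphi(x)$. The set $\Sigma_x$ is compact by ellipticity. It is also nonempty. Indeed, it is $\{0\}$ if $\eta=0$. Otherwise, for $\xi$ independent of $\eta$, the polynomial $s\mapsto\ell(x,\xi+s\eta)$ has a nonreal root, and homogeneity gives a point of $\Sigma_x$.

For $\mathcal L=-\Delta$ we have $p=|\xi|^2-|\eta|^2-2i\xi\cdot\eta$. If $\eta\ne0$, then $\Sigma_x=|\eta|S_x$, and at $\xi=|\eta|\tau$,
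$$J=4|\eta|^2,\qquad\mu/J=\kappa(x,\tau),\qquad|p_\xi\cdot v|^2/J=(v\cdot\nu)^2+(v\cdot\tau)^2 .$$
For any quadratic form $H$,
$$\int_{S_x}\big(H(\nu,\nu)+H(\tau,\tau)\big)d\tau=\omega_{n-1}\big(\operatorname{tr}H+(n-2)H(\nu,\nu)\big),$$
with counting measure if $n=2$. So in the harmonic case
$$\beta=\frac{|\eta|^{n-2}}{(2\pi)^{n-1}}\int_{S_x}\kappa\,d\tau=\frac{\omega_{n-1}\Delta_n\varphi}{(2\pi)^{n-1}},\qquad
\mathsf M=\frac{\omega_{n-1}|\eta|^{n-2}}{2(2\pi)^{n-1}}\big(I+(n-2)\nu\otimes\nu\big).\tag{2.3}$$

### 2.2. Concentration near the characteristic set

Fix a compact $K\subset\Omega$ and $\chi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near $K$. For $\sigma=(x,\xi)\in K\times\mathbf R^n$ and $g\in\mathcal S$, define
$$U_\sigma g(y)=\chi(y)\,t^{n/4}e^{it\xi\cdot(y-x)}g\big(\sqrt t\,(y-x)\big).$$
With $e_\zeta(z)=e^{i\zeta\cdot z}$, we have $U_{x,\xi+\varepsilon\zeta}\,g=U_{x,\xi}(e_\zeta g)$.

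Apart from the cutoff, $t^{-m}P$ acts on the profile $g$ by an operator of the form
$$\sum_{|\gamma|+k\le m}\varepsilon^{2k}a_{\gamma k}(x+\varepsilon z)(\xi+\varepsilon D_z)^\gamma,\qquad\text{where }\sum_\gamma a_{\gamma0}(x)\xi^\gamma=p(x,\xi).\tag{2.4}$$
For bounded $\xi$, Taylor's formula gives
$$t^{-m}PU_\sigma g=U_\sigma\sum_{j<N}\varepsilon^jL_jg+O(\varepsilon^N),\qquad L_0=p(\sigma),\quad L_1=p_\xi\cdot D_z+p_x\cdot z .\tag{2.5}$$
Such remainders are uniform in $\sigma$, with constants bounded by a Schwartz seminorm of $g$. The same formula holds for $Q$ with $L_j^*$. The $L_j$ are differential operators with polynomial coefficients. By (2.4), conjugation by $z\mapsto-z$ multiplies $L_j$ by $(-1)^j$.

**Lemma 4.** *Suppose that $\mathcal L=-\Delta$, or that $J>0$ on $\Sigma_x$ for all $x\in K$. Put $d=\sqrt t\operatorname{dist}(\xi,\Sigma_x)$. For $g$ in a bounded subset of $C_c^\infty(\mathbf R^n)$, large $t$, and every $k$,*
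$$\|EU_\sigma g\|+\|FU_\sigma g\|\le C_k(1+d)^{-k},\qquad\sigma\in K\times\mathbf R^n .$$

*Proof.* Let $\Lambda=|\xi|+|\eta|$ in the first case and $\Lambda=(1+|\xi|)^{m-1}$ in the second. Then $|p(\sigma)|\ge c\Lambda\varepsilon d$. In the second case this follows from ellipticity and $J>0$. In the first, rotate so that $\eta=|\eta|e_n$, write $\xi=(\xi',\xi_n)$, and use
$$p=(|\xi'|+|\eta|+i\xi_n)(|\xi'|-|\eta|-i\xi_n).$$

We may assume $d\ge d_0$ for a large constant $d_0$. In the first case this gives $\Lambda\ge\varepsilon d\ge\varepsilon$. On a fixed ball containing the supports, the operator (2.4) equals $p(x+\varepsilon z,\xi)+\varepsilon\Lambda R$, where the coefficients of $R$ are bounded in $C^\infty$. On that ball also
$$p(x+\varepsilon z,\xi)/p(\sigma)=1+O(d^{-1}+\varepsilon)\quad\text{in }C^\infty .$$

Set $w=d\,t^{-m}g/p(x+\varepsilon z,\xi)$ and $r=-t^m\varepsilon\Lambda Rw$. Since $t^m\varepsilon\Lambda\ge1$, both are bounded in $C_c^\infty$ and supported in the same ball. Moreover
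$$U_\sigma g=d^{-1}(PU_\sigma w+U_\sigma r).$$
By (2.1), $\|FU_\sigma g\|\le d^{-1}(\|EU_\sigma w\|+\|FU_\sigma r\|)$. Using $Q$ gives the same inequality with $E$ and $F$ interchanged. Induction on $k$ finishes the proof. ∎

### 2.3. The model projection

Let $p(\sigma)=0$ and $J(\sigma)>0$. Let $\pi_0$ be the orthogonal projection of $L^2(\mathbf R^n)$ onto $\ker L_1$. The Weyl symbol $l$ of $L_1$ is linear, with linearly independent real and imaginary parts, and $[L_1,L_1^*]=2\mu$. So a metaplectic operator conjugates $L_1$ to
$$\sqrt\mu\,(z_1+\partial_1),\qquad z_1+iz_2,\qquad\text{or}\qquad\sqrt{|\mu|}\,(z_1-\partial_1),$$
according as $\mu$ is positive, zero or negative. In particular, $\pi_0=0$ if $\mu\le0$.

Assume now that $\mu>0$. The normal form shows that $\pi_0$ has Weyl symbol $2e^{-|l|^2/\mu}$ and that $L_1L_1^*$ is an automorphism of $\mathcal S$. Its inverse is smooth in $\sigma$, since locally the metaplectic operator can be chosen smoothly.

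Define formal power series of operators on $\mathcal S$ by
$$L=\sum_{j\ge0}\varepsilon^jL_{j+1},\qquad\boldsymbol\pi=1-L^*(LL^*)^{-1}L=\sum_{j\ge0}\varepsilon^j\pi_j .$$
Then $L\boldsymbol\pi=0$ and $\boldsymbol\pi L^*=0$, and $\pi_j$ has parity $(-1)^j$. Put $\pi^{(N)}=\sum_{j<N}\varepsilon^j\pi_j$. Truncating the formal identities and using (2.5), we get
$$PU_\sigma\pi^{(N)}g=O(t^m\varepsilon^{N+1}),\qquad U_\sigma g-U_\sigma\pi^{(N)}g\in Q\,C_c^\infty(\Omega)+O(\varepsilon^N).\tag{2.6}$$

Let $\mathcal N_\sigma$ be the normal plane to $\Sigma_x$ at $\xi$. The map $\zeta\mapsto p_\xi\cdot\zeta$ is a real isomorphism $\mathcal N_\sigma\to\mathbf C$ with Jacobian $J$.

**Lemma 5.** *For $g\in\mathcal S$, each Schwartz seminorm of $\pi_j(e_\zeta g)$ decreases rapidly in $\zeta\in\mathcal N_\sigma$, locally uniformly in $\sigma$. For $v\in\mathbf R^n$,*
$$\int_{\mathcal N_\sigma}e_{-\zeta}\,\pi_0(e_\zeta g)\,d\zeta=\frac{2\pi\mu}J\,g,\tag{2.7}$$
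$$\int_{\mathcal N_\sigma}e_{-\zeta}\,\pi_0(v\cdot z)^2\pi_0(e_\zeta g)\,d\zeta=\frac{2\pi}J\big(\mu(v\cdot z)^2+|p_\xi\cdot v|^2\big)g.\tag{2.8}$$

*Proof.* The identity $\boldsymbol\pi L^*=0$ gives
$$(\overline{p_\xi}\cdot\zeta)\,\pi_j(e_\zeta g)=-\pi_j(e_\zeta L_1^*g)-\sum_{i<j}\pi_iL^*_{j+1-i}(e_\zeta g).$$
Each $L_k^*(e_\zeta g)$ is a finite sum of terms $\zeta^\gamma e_\zeta g_\gamma$ with $g_\gamma\in\mathcal S$. So the last sum decreases rapidly, by induction on $j$. A given seminorm of $\pi_j(e_\zeta g)$ grows at most like a power of $|\zeta|$ that is independent of $g$. Each use of the identity lowers that power by one. This proves the decay.

Conjugation by $e_\zeta$ replaces $l$ by $l+p_\xi\cdot\zeta$ in Weyl symbols and leaves $z$ unchanged. Thus (2.7) follows from $\int_{\mathbf C}2e^{-|l|^2/\mu}dA(l)=2\pi\mu$.

For (2.8), write $v\cdot z=2\operatorname{Re}(cl)+Y$, where the real linear form $Y$ Poisson commutes with $l$. Commuting with $L_1$ shows that $|c|=|p_\xi\cdot v|/2\mu$. The operator $\pi_0(v\cdot z)^2\pi_0$ then has Weyl symbol
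$$\Big(2\mu|c|^2+\big(v\cdot z-2\operatorname{Re}(cl)\big)^2\Big)\,2e^{-|l|^2/\mu}.$$
Its integral over $l\in\mathbf C$ is $2\pi\mu\big((v\cdot z)^2+4\mu|c|^2\big)$. ∎

## 3. Proof of Theorem 3

Take $K\subset V$ and $\chi\in C_c^\infty(V)$. For $x\in K$ and $\xi\in\Sigma_x$, (2.6) and (G) give
$$\Pi U_\sigma g=U_\sigma\pi^{(N)}g+O(\varepsilon^N)\quad\text{for every }N.$$
The fixed loss $t^{M+m}$ is removed by first expanding to a higher order.

Define the formal series $\sum\varepsilon^jT_j=\boldsymbol\pi\,f(x+\varepsilon z)\,\boldsymbol\pi$, using the Taylor series of $f$. Applying the last formula twice expands $\Pi f\Pi U_\sigma g$ in $L^2$ to every order.

By (2.2), the $C^1$ norms of the remainders near $K$ are bounded by a fixed power of $t$ times a seminorm of $g$. The local interpolation inequality $|r(x)|\le C\|r\|^{2/(n+2)}\|r\|_{C^1}^{n/(n+2)}$ therefore gives
$$t^{-n/4}(\Pi f\Pi U_\sigma g)(x)=\sum_{j<N}\varepsilon^j(T_jg)(0)+O(\varepsilon^N).\tag{3.1}$$

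Let $k(x,y)$ be the smooth kernel of $\Pi f\Pi$. We must expand $k(x,x)$. Fix an even $g\in C_c^\infty$ with $g(0)=1$. By Fourier inversion,
$$k(x,x)=\Big(\frac t{2\pi}\Big)^n\int_{\mathbf R^n}t^{-n/4}(\Pi f\Pi U_{x,\xi}g)(x)\,d\xi .$$
For any $\delta>0$, the region $d>\varepsilon^{-\delta}$ contributes $O(t^{-\infty})$, by Lemma 4 and (2.2).

In the remaining region, use tubular coordinates $\xi=\xi_0+\varepsilon\zeta$, with $\xi_0\in\Sigma_x$ and $\zeta\in\mathcal N_{x,\xi_0}$. Then
$$d\xi=\varepsilon^2\,\mathsf j(\xi_0,\varepsilon\zeta)\,d\zeta\,dS(\xi_0),$$
where $\mathsf j$ is a polynomial in its second argument and $\mathsf j(\xi_0,0)=1$.

Apply (3.1) to $e_\zeta g$. The remainder is $O(\varepsilon^N(1+|\zeta|)^{k_N})$ for some $k_N$. Choose $\delta<1/(k_N+2)$, so that its integral over $|\zeta|\le\varepsilon^{-\delta}$ is $O(\varepsilon^{N-1})$. By Lemma 5, the integrals of the other terms may be extended to the whole normal plane. Hence, uniformly on $K$,
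$$k(x,x)\sim\frac{t^{n-1}}{(2\pi)^n}\sum_{j\ge0}\varepsilon^j\int_{\Sigma_x}\int_{\mathcal N_{x,\xi_0}}T_j(e_\zeta g)(0)\,\mathsf j(\xi_0,\varepsilon\zeta)\,d\zeta\,dS(\xi_0).\tag{3.2}$$

By parity, $T_j(e_{-\zeta}g)(0)=(-1)^jT_j(e_\zeta g)(0)$. So all odd powers of $\varepsilon$ cancel. As $T_j$ involves at most $j$ derivatives of $f$, we obtain differential operators $\mathcal A_j$ of order at most $2j$, determined by finite jets of the data.

Their coefficients are smooth. Indeed, the compact manifolds $\Sigma_x$ vary smoothly, and the integrands are smooth with derivatives of polynomial growth in $\zeta$. By interpolation, these derivatives also decrease rapidly. Likewise, every derivative of $k(x,x)$ is polynomially bounded in $t$ by (2.2), so interpolation gives the expansion in $C^\infty(V)$.

Since $T_0=f(x)\pi_0$, formula (2.7) at $z=0$ gives $\mathcal A_0f=\beta f$.

The operator $f\mapsto\mathcal A_1f-f\mathcal A_11$ kills constants. It is real and formally symmetric, because $|\Pi(x,y)|^2$ is real and symmetric. So it has the form $\operatorname{div}(\mathsf M\nabla f)$. Second derivatives of $f$ enter only through the term $\frac12\pi_0f''(z,z)\pi_0$ of $T_2$. Formula (2.8) at $z=0$ gives the stated $\mathsf M$. ∎

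## 4. Carleman estimates and the proof of Theorem 1

### 4.1. Away from critical points and the boundary

We use Hörmander's theorem [H, Theorem 8.3.1] in the following form. *Let $\mathcal O$ be bounded and open. Let $\mathcal L$ be elliptic and $\varphi$ real, both smooth near $\overline{\mathcal O}$. Suppose that $\nabla\varphi(x)\ne0$ and $\mu>0$ on $\Sigma_x$ for all $x\in\overline{\mathcal O}$. Then for large $t$,*
$$\sum_{|\gamma|\le m}t^{2(m-|\gamma|)-1}\|e^{t\varphi}\partial^\gamma w\|^2\le C\|e^{t\varphi}\mathcal L^*w\|^2,\qquad w\in C_c^\infty(\mathcal O).\tag{4.1}$$

The operators $PQ$ and $QP$ have the same nonzero spectrum. So a bound $\|Qv\|\ge s\|v\|$ on $C_c^\infty(\Omega)$ implies $\|v-\Pi v\|\le s^{-1}\|Pv\|$. In particular, (G) holds when $\Omega=\mathcal O$.

From now on, $\mathcal L=-\Delta$ and $\varphi=\log(1/\rho)$ as in Theorems 1 and 2. Multiplying $\rho$ by a constant does not change $B_\alpha$, so we assume $\rho\le1$. Estimate (4.1) covers neither the boundary nor the critical points, which we treat next.

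### 4.2. The boundary

**Lemma 6.** *For every defining function there is $\delta_0>0$ such that, for large $t$ and $v\in C_c^\infty(\Omega\cap\{\rho<\delta_0\})$,*
$$t^3\|\rho^{-2}v\|^2+t\|\rho^{-1}\nabla v\|^2\le C\|Qv\|^2 .$$

*Proof.* We may take $v$ real. Call the two terms on the left $X$ and $Y$. Write $-Q=S-S'$, where $S=\Delta+t^2|\nabla\varphi|^2$ and $S'=2t\nabla\varphi\cdot\nabla+t\Delta\varphi$. Integration by parts gives
$$\|Qv\|^2=\|Sv\|^2+\|S'v\|^2+\int\Big(4t\varphi''(\nabla v,\nabla v)+4t^3\varphi''(\nabla\varphi,\nabla\varphi)v^2-t(\Delta^2\varphi)v^2\Big).$$
We have $\varphi''=\nabla\varphi\otimes\nabla\varphi-\rho''/\rho$. So on $\{\rho<\delta_0\}$, with constants independent of small $\delta_0$,
$$\varphi''(\nabla\varphi,\nabla\varphi)\ge c\rho^{-4},\qquad\varphi''\ge-C\delta_0\rho^{-2}I,\qquad|\Delta^2\varphi|\le C\rho^{-4}.$$
Thus $\|Qv\|^2\ge\|Sv\|^2+cX-C\delta_0Y$ for large $t$. On the other hand,
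$$\int\rho^{-2}|\nabla v|^2=-\int\rho^{-2}v\,Sv+\int\Big(t^2\rho^{-2}|\nabla\varphi|^2+\tfrac12\Delta(\rho^{-2})\Big)v^2,$$
which gives $Y\le\|Sv\|^2+CX$. Take $\delta_0$ small. ∎

### 4.3. Critical points

A positive weight may have saddle points, so we need an indefinite model. Write $z=(z_1,z')$.

**Lemma 7.** *Let $0<a<b$ and $q(z)=\frac12(b|z'|^2-az_1^2)$. There is $C$ such that, for every real polynomial $\psi$ of degree at most $2$ with $\psi''\ge q''$,*
$$t^2\|e^{t\psi}w\|^2+t\|e^{t\psi}\nabla w\|^2\le C\|e^{t\psi}\Delta w\|^2,\qquad w\in C_c^\infty(\mathbf R^n),\ t>0 .$$

*Proof.* By scaling, take $t=1$. It suffices to treat $\psi=q$. Indeed, since $q$ is nondegenerate, translations then give the estimate for $q$ plus any affine function, with the same constant. Averaging over linear functions with a Gaussian measure adds any positive semidefinite quadratic form.

Let $A_1=(\partial_1+az_1)/\sqrt{2a}$ and $A_j=(\partial_j+bz_j)/\sqrt{2b}$ for $j\ge2$. These are annihilation operators, and
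$$e^q\Delta e^{-q}=2W,\qquad W=aA_1^2+bX,\qquad X=\sum_{j\ge2}(A_j^*)^2 .$$
For $v\in\mathcal S$ put
$$I_1=\tfrac12\big(\|A_1v\|^2+\|A_1^*v\|^2\big),\qquad I'=\tfrac12\sum_{j\ge2}\big(\|A_jv\|^2+\|A_j^*v\|^2\big).$$
With $v=e^qw$, it is enough to prove $I_1+I'\le C\|Wv\|^2$.

First, the commutation relations give
$$\|Wv\|^2\ge\langle[W^*,W]v,v\rangle=4b^2I'-4a^2I_1 .\tag{4.2}$$
Next, let $h_l$ be the normalized Hermite functions associated with $A_1$. Let $\Gamma$ be the shift $h_l\mapsto h_{l-2}$ in the variable $z_1$, with $\Gamma h_0=\Gamma h_1=0$. Since $\sqrt{l(l-1)}\ge l-1$, we have $\langle A_1^2v,\Gamma v\rangle\ge I_1-\frac32\|v\|^2$. Also
$$|\langle Xv,\Gamma v\rangle|\le\sum_{j\ge2}\|A_j^*v\|\,\|A_jv\|\le I'.$$
Therefore
$$\|Wv\|\,\|v\|+\tfrac32a\|v\|^2\ge aI_1-bI' .\tag{4.3}$$
Add $2(a+b)$ times (4.3) to (4.2). The right sides sum to $2(b-a)(aI_1+bI')$, so
$$I_1+I'\le C(\|Wv\|^2+\|v\|^2).$$

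The form domain of the harmonic oscillator embeds compactly in $L^2$. So we can drop the last term once we show that $Wv=0$ has no nonzero solution in $L^2$.

Let $v=\sum h_l\otimes v_{l,k}$ be a solution, where $v_{l,k}$ is a combination of Hermite functions of total degree $k$ in $z'$. The equation reads
$$a\sqrt{(l+1)(l+2)}\;v_{l+2,k+2}=-bXv_{l,k}.$$
Suppose $v_{l,k}\ne0$. Among the Hermite functions occurring in it, choose one of maximal degree in $z_2$. In $X^jv_{l,k}$, no other term can cancel its image under $(A_2^*)^{2j}$. Thus $\|X^jv_{l,k}\|\ge c\sqrt{(2j)!}$ with $c>0$, and
$$\|v_{l+2j,k+2j}\|\ge c\,(b/a)^j\sqrt{(2j)!/(l+2j)!}\to\infty .$$
This contradicts $v\in L^2$. ∎

**Proposition 8.** *If $\rho$ is positive, then $\|Qv\|\ge ct\|v\|$ for large $t$ and all $v\in C_c^\infty(\Omega)$.*

*Proof.* We prove
$$t^2\|e^{t\varphi}w\|^2+t\|e^{t\varphi}\nabla w\|^2\le C\|e^{t\varphi}\Delta w\|^2,\qquad w\in C_c^\infty(\Omega).\tag{4.4}$$
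Commutators with a fixed partition of unity on $\overline\Omega$ are absorbed for large $t$, so it suffices to argue locally. Near the boundary use Lemma 6. Near a point of $\Omega'$ use (4.1).

At a critical point, the two smallest eigenvalues $\lambda_1\le\lambda_2$ of $\varphi''$ have positive sum. Choose $\max(0,-\lambda_1)<a<b<\lambda_2$. After a rotation, $\varphi''\ge q''$ in a neighbourhood of the point.

On a ball of radius $t^{-1/3}$ in this neighbourhood, $t\varphi$ differs from its quadratic Taylor polynomial by $O(1)$. So Lemma 7 gives (4.4), uniformly, for functions supported in such balls. Sum over a partition of unity at this scale with bounded overlap. The commutator errors are at most
$$Ct^{4/3}\|e^{t\varphi}w\|^2+Ct^{2/3}\|e^{t\varphi}\nabla w\|^2,$$
and they are absorbed. ∎

### 4.4. Proof of Theorem 1

Proposition 8 gives
$$\|v-\Pi v\|\le Ct^{-1}\|Pv\|,\qquad v\in C_c^\infty(\Omega).\tag{4.5}$$
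So Theorem 3 applies with $V=\Omega'$. Together with (2.3) and $t=\alpha/2$, it gives (a) and (b). The bound $2j+2$ holds because $\pi_i$ involves only $L_1,\dots,L_{i+1}$, and $L_k$ involves at most $k+1$ derivatives of $\varphi$.

For (c), rescale by $y=x_0+z/\sqrt\alpha$. The exponent
$$\phi_\alpha(z)=t\big(\varphi(y)-\varphi(x_0)\big)$$
tends to $\phi=H(z,z)/4$ in $C^\infty_{\rm loc}$. Let $\Pi_\alpha$ be the unitarily rescaled projection, extended by zero to $L^2(\mathbf R^n)$. Let $P_H=-e^{-\phi}\Delta e^\phi$, and let $\Pi_H$ be the projection onto its kernel in $L^2$. We claim that $\Pi_\alpha\to\Pi_H$ strongly.

For $g\in C_c^\infty$, the identity $\Pi Q=0$ and (4.5) give
$$\Pi_\alpha P_H^*g\to0,\qquad\limsup\|g-\Pi_\alpha g\|\le C\|P_Hg\| .$$
The first fact proves the claim on $(\ker P_H)^\perp$. The second extends to $g\in\mathcal S$. It proves the claim on $\ker P_H$ provided that every $u\in\ker P_H$ is an $L^2$ limit of functions $g_R\in\mathcal S$ with $P_Hg_R\to0$.

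Take $g_R=\theta(\mathsf O/R)u$, where $\mathsf O=-\Delta+|z|^2$ and $\theta\in C_c^\infty(\mathbf R)$ equals $1$ near $0$. The quadratic operator $P_H$ maps the $\lambda$-eigenspace of $\mathsf O$ into the eigenspaces for $\lambda$ and $\lambda\pm4$, with norm $O(\lambda)$. Hence $[P_H,\theta(\mathsf O/R)]$ is uniformly bounded and tends strongly to zero. This proves the claim.

Choose a radial real $\psi\in C_c^\infty$ with integral $1$. By the mean value property, for bounded $z$ and large $\alpha$,
$$\alpha^{-n/2}B_\alpha(x_0+z/\sqrt\alpha)=\big\|\Pi_\alpha\big(e^{\phi_\alpha-\phi_\alpha(z)}\psi(\cdot-z)\big)\big\|^2 .$$
The corresponding identity holds for $\Pi_H$, so strong convergence gives the stated limit.

Finally, choose coordinates with $H\ge q''$ as in Proposition 8, and let $a<c<b$. The harmonic function $\exp(-c(z_1+iz_2)^2/4)$ has no zeros and lies in $L^2(e^{-H(z,z)/2})$. So the limit is positive. ∎

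## 5. Proof of Theorem 2

Now $\rho$ is an arbitrary defining function. For an orthogonal projection $G$ on $L^2(\Omega)$, write $G(x)=\sum|g_i(x)|^2$, where $(g_i)$ is an orthonormal basis of its range. Thus $\Pi(x)=B_{2t}(x)$. Define
$$\beta_\pm(x)=(2\pi)^{1-n}|\nabla\varphi(x)|^{n-2}\int_{S_x}\max(\pm\kappa,0)\,d\tau\quad\text{on }\Omega',$$
and $\beta_\pm=0$ elsewhere. The Hessian vanishes almost everywhere on the critical set. So, almost everywhere in $\Omega$,
$$\beta_+-\beta_-=\beta:=(2\pi)^{1-n}\omega_{n-1}\Delta_n\varphi .$$
Since $\kappa\ge|\nabla\varphi|^2-C/\rho$, the function $\beta_-$ has compact support in $\Omega$.

### 5.1. A local Weyl law

**Proposition 9.** *Tested against $C_c(\Omega)$, we have $t^{1-n}E(x)\to\beta_+$ and $t^{1-n}F(x)\to\beta_-$.*

*Proof.* We treat $E$. The proof for $F$ is the same with $\varphi$ replaced by $-\varphi$, because (2.1) is symmetric.

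Fix $g\in C_c^\infty$ with $\|g\|=1$. By Plancherel's theorem, for $x\in K$ and large $t$,
$$\widetilde E(x):=\int t^{n/2}|g(\sqrt t(y-x))|^2E(y)\,dy=\Big(\frac t{2\pi}\Big)^n\int\|EU_{x,\xi}g\|^2d\xi .$$
The $r$-neighbourhood of $\Sigma_x$ has volume at most $Cr^2(|\eta|+r)^{n-2}$. So Lemma 4 gives
$$t^{1-n}\widetilde E(x)\le C(|\nabla\varphi(x)|+\varepsilon)^{n-2}.\tag{5.1}$$
In particular, $t^{1-n}E$ has locally bounded mass. By dominated convergence, it suffices to prove $t^{1-n}\widetilde E(x)\to\beta_+(x)$ almost everywhere.

Let $x\in\Omega'$ and $\xi\in\Sigma_x$. We claim that
$$\|EU_\sigma g_1\|\to\|\pi_0g_1\|\quad\text{for all }g_1\in\mathcal S .$$
For $w\in\mathcal S$, we have $U_\sigma L_1^*w=t^{-3/2}QU_\sigma w+o(1)$. Hence $EU_\sigma L_1^*w\to0$ by (2.1). Since $L_1^*\mathcal S$ is dense in $(\ker L_1)^\perp$, we get $EU_\sigma(1-\pi_0)g_1\to0$. This proves the claim if $\mu\le0$. If $\mu>0$, then (2.1) and (2.6) with $N=4$ also give $(1-E)U_\sigma\pi_0g_1\to0$, and the claim follows.

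Now use the tubular coordinates of §3, with Lemma 4 for domination. By (2.7),
$$t^{1-n}\widetilde E(x)\to(2\pi)^{-n}\int_{\Sigma_x}\int_{\mathcal N_\sigma}\|\pi_0(e_\zeta g)\|^2d\zeta\,dS=\beta_+(x).$$

At critical points, (5.1) gives the limit $0$ when $n\ge3$. When $n=2$ we may assume $\varphi''(x)=0$. Then $t^{-1}QU_{x,0}w=-U_{x,0}\Delta w+o(1)$. Since $\Delta\mathcal S$ is dense in $L^2$, the operators $EU_{x,0}$ tend strongly to zero. By Lemma 4 and dominated convergence,
$$t^{-1}\widetilde E(x)=(2\pi)^{-2}\int\|EU_{x,0}(e_\zeta g)\|^2d\zeta\to0 .\qquad∎$$

### 5.2. The small singular values

On compact subsets of $\Omega$, Caccioppoli's inequality bounds the $L^2$ norm of $\nabla v$ by $C(t\|v\|+t^{-1}\|Qv\|)$. Let $\psi\in C^\infty(\overline\Omega)$ be supported in $\{\rho<\delta_0\}$ and equal to $1$ on $\{\rho\le\delta_0/2\}$. Applying Lemma 6 to $\psi v$ gives
$$t^{3/2}\|\rho^{-2}\psi v\|+t^{1/2}\|\nabla(\psi v)\|\le C(\|Qv\|+t\|v\|),\qquad v\in\operatorname{Dom}Q .\tag{5.2}$$

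So, for large $t$, $\operatorname{Dom}Q$ embeds continuously in $H_0^1(\Omega)$, and $PQ$ has discrete spectrum. Also $Q$ is injective: if $Qv=0$, then $\rho^tv\in H^1_0(\Omega)$ is harmonic, hence zero.

Let $0<s_1\le s_2\le\cdots$ be the singular values of $Q$. Choose orthonormal families $(v_j)$ and $(u_j)$ with $Qv_j=s_ju_j$ and $Pu_j=s_jv_j$. Let $N_t$ be the number of $s_j\le1$. Then $F$ projects onto the span of $v_1,\dots,v_{N_t}$, and
$$E=\Pi+G,$$
where $G$ projects onto the span of $u_1,\dots,u_{N_t}$.

By (5.2), $\int_{\rho\le\delta_0/2}\rho^{-4}F(x)\,dx\le CN_t/t$. Combining this with Proposition 9 gives
$$t^{1-n}N_t\to\int\beta_-,\qquad t^{1-n}\int\varphi(x)F(x)\,dx\to\int\varphi\beta_- .\tag{5.3}$$

### 5.3. Sufficiency: (1) implies (2)

If $\rho$ is semipositive, then $\beta_-=0$. Thus $\int G(x)\,dx=N_t=o(t^{n-1})$. By Proposition 9, $D_t:=t^{1-n}\Pi(x)$ tends to $\beta$ against $C_c(\Omega)$. It remains to improve the mode of convergence.

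We use a comparison principle. By the extremal property of reproducing kernels, $\Pi(x)$ can only increase if we shrink the domain and replace $\varphi$ by a majorant that agrees with it at $x$.

For $x\in\Omega'$, use the majorant $\varphi(y)+\delta|y-x|^2$ on a small ball. By §4.1, Theorem 3 applies there. Letting $\delta\to0$ gives $\limsup D_t(x)\le\beta(x)$.

Next let $x$ range over a compact subset of $\Omega'$. Fix a small $r$ and then a large $C_0$. On $B(x,2r)$, the function $\varphi$ is majorized by
$$\varphi(x)+\eta\cdot(y-x)+C_0|y-x|^2=C_0|y-x^*|^2+\text{const},\qquad x^*=x-\eta/2C_0 .$$
Here $2r_0\le|x-x^*|\le r/2$ for a fixed $r_0>0$. Apply Theorem 3 to the single weight $C_0|y|^2$ on the annulus $r_0<|y|<r$. It follows that $D_t$ is locally uniformly bounded on $\Omega'$.

Hence $(D_t-\beta)_+\to0$ in $L^1_{\rm loc}(\Omega')$. By weak convergence, the same holds for $(\beta-D_t)_+$. Since $0\le(\beta-D_t)_+\le\beta$ and $\beta=0$ almost everywhere off $\Omega'$, this last convergence holds in $L^1_{\rm loc}(\Omega)$. Using weak convergence once more gives (2).

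Clearly (2) implies (3).

### 5.4. Necessity: (3) implies (1)

Write $Q_t$ to show the dependence on $t$, and define
$$\mathcal T(t)=\sum_{j\le N_t}\log\frac1{s_j(t)}\ \ge0 .$$
The following two lemmas complete the proof of Theorem 2.

**Lemma 10.** *If (3) holds, then $\liminf_{t\to\infty}t^{-n}\mathcal T(t)=0$.*

*Proof.* By the min–max principle, any finite linearly independent family $(w_j)$ in $\operatorname{Dom}Q_t$ satisfies
$$2\mathcal T(t)\ge\log\det\langle w_i,w_j\rangle-\log\det\langle Q_tw_i,Q_tw_j\rangle .$$
Fix $h>0$. Multiplication by $\rho^h$ maps $\operatorname{Dom}Q_t$ into $\operatorname{Dom}Q_{t-h}$, and
$$Q_{t-h}(\rho^hv)=\rho^hQ_tv .$$
Apply the inequality at $t-h$ to $w_j=\rho^hv_j$, $j\le N_t$. This gives
$$2\mathcal T(t)-2\mathcal T(t-h)\le\log\det\langle\rho^{2h}u_i,u_j\rangle-\log\det\langle\rho^{2h}v_i,v_j\rangle .$$

Since $\log\det A\le\operatorname{tr}(A-I)$ for positive matrices, the first term is at most $\int\rho^{2h}G(x)\,dx-N_t$. Diagonalizing the second matrix and applying Jensen's inequality gives
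$$-\log\det\langle\rho^{2h}v_i,v_j\rangle\le2h\int\varphi(x)F(x)\,dx .$$

By (3) and Proposition 9,
$$\limsup t^{1-n}\int f(x)G(x)\,dx\le\int f(\beta_+-\beta)=\int f\beta_-\qquad\text{for }0\le f\in C_c(\Omega).$$
The total mass of $t^{1-n}G$ is bounded, and $\rho^{2h}$ vanishes on the boundary. So this inequality extends to $f=\rho^{2h}$. Using (5.3) and $\varphi\ge0$, we obtain
$$\limsup_{t\to\infty}\frac{\mathcal T(t)-\mathcal T(t-h)}{t^{n-1}}\le\frac12\int\big(e^{-2h\varphi}-1+2h\varphi\big)\beta_-\le h^2\int\varphi^2\beta_- .$$
Summing along $t=t_0+kh$ gives
$$\liminf_{t\to\infty}t^{-n}\mathcal T(t)\le\frac hn\int\varphi^2\beta_- .$$
Let $h\to0$. ∎

**Lemma 11.** *If $\kappa(x_0,\tau_0)<0$ for some $x_0\in\Omega'$ and $\tau_0\in S_{x_0}$, then $\mathcal T(t)\ge ct^n$ for some $c>0$ and all large $t$.*

*Proof.* We construct at least $ct^{n-1}$ exponentially small singular values. Let $(x,\tau)$ range over a small compact neighbourhood of $(x_0,\tau_0)$ on which $\kappa<0$. All constants below are uniform there.

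Use orthonormal coordinates $y=(y_1,y_2,y'')$ centred at $x$, with the first two axes along $\nu$ and $\tau$. For $r>0$ put
$$Z=y_1+iy_2,\qquad\Theta=\overline Z+\frac{|y''|^2}{Z+r},\qquad\lambda=|\nabla\varphi(x)| .$$
For every entire function $\Phi$, the function $(Z+r)^{1-n/2}\Phi(\Theta)$ is harmonic in $|y|<r$. This is the Euclidean form of Bateman's solutions of the wave equation [Ba]. To check it, apply $\Delta_{y''}$, which gives
$$2(n-2)(Z+r)^{-n/2}\Phi'(\Theta)+4|y''|^2(Z+r)^{-1-n/2}\Phi''(\Theta).$$
Applying $4\partial_Z\partial_{\overline Z}$ gives the negative of this.

On the plane $y''=0$ we can write $\frac12\varphi''(x)(y,y)=\frac\kappa4|Z|^2+\operatorname{Re}(\gamma\overline Z^{\,2})$ with $\gamma\in\mathbf C$. Define $\Psi$ by
$$\varphi-\varphi(x)-\lambda\Theta-\gamma\Theta^2=i\lambda y_2+\Psi(y).$$
Then $\Psi=O(|y|^2)$. With $C$ independent of $r$,
$$\operatorname{Re}\Psi\le\frac\kappa4|Z|^2+C|Z||y''|+\Big(C-\frac\lambda r\Big)|y''|^2+O_r(|y|^3).$$
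Choose $r$ small and then $r_1\ll r$, so that $\operatorname{Re}\Psi\le-c|y|^2$ for $|y|\le r_1$.

Let $\chi_1$ be a radial cutoff supported in this ball and equal to $1$ near $0$. For $\sigma=(x,\lambda\tau)$ set
$$v_\sigma=t^{n/4}\chi_1(y)\,(1+Z/r)^{1-n/2}\,e^{it\lambda y_2+t\Psi(y)} .$$
Where $\chi_1=1$, the function $e^{-t\varphi}v_\sigma$ is harmonic. Hence $\|Qv_\sigma\|\le e^{-ct}$ for large $t$.

Each $v_\sigma$ is a wave packet centred at $\sigma$. Its profile stays in a bounded subset of $\mathcal S$, and its norm is bounded below. Spatial decay and integration by parts give
$$|\langle v_\sigma,v_{\sigma'}\rangle|\le C_k\big(1+\sqrt t\,|\sigma-\sigma'|\big)^{-k}\quad\text{for all }k.$$

The points $\sigma$ fill a piece of a submanifold of $\mathbf R^{2n}$ of dimension $2n-2$. So we can choose at least $c_Rt^{n-1}$ of them at mutual distances at least $R/\sqrt t$. For a large fixed $R$, their Gram matrix is diagonally dominant and bounded below by a positive constant.

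On the span of these packets, therefore, $\|Qv\|\le e^{-c't}\|v\|$ for large $t$. By min–max, at least $c_Rt^{n-1}$ singular values are at most $e^{-c't}$. Thus $\mathcal T(t)\ge c'c_Rt^n$. ∎
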